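# One-dimensional nonlinear thermoelasticity with rough temperature: unconditional well-posedness and a sharp uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winkler proved that the system $u_{tt}=u_{xx}-f(\Theta)_x$, $\Theta_t=\Theta_{xx}-f(\Theta)u_{xt}$ is well-posed for initial temperatures in $L^2$, among weak solutions with additional regularity. He left open whether uniqueness holds for data of merely finite energy. We prove uniqueness among all weak solutions for $\Theta_0\in L^p$, $1\le p\le2$, provided $f',f''$ are bounded and $\int_0^R|f''|^2=O(R^{p-1})$. For $p=1$, which includes the physical case $f(\Theta)=\Theta$, the initial temperature may be any finite nonnegative measure. For every $p\in(1,2]$, a counterexample to uniqueness shows that the exponent is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R$ be a bounded open interval. We study

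$$
\begin{cases}
u_{tt}=u_{xx}-f(\Theta)_x,\qquad \Theta_t=\Theta_{xx}-f(\Theta)u_{xt}&\text{in }\Omega\times(0,\infty),\\
u=\Theta_x=0&\text{on }\partial\Omega,\\
(u,u_t,\Theta)|_{t=0}=(u_0,u_1,\Theta_0).
\end{cases}\tag{1}
$$

Write $v=u_t$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and let $S(t)$ be the Neumann heat semigroup. All data in this paper have *finite energy*: $u_0\in H^1_0$, $u_1\in L^2$, and $\Theta_0$ is a finite nonnegative measure on $\overline\Omega$. Their energy is $\frac12\|u_0'\|_2^2+\frac12\|u_1\|_2^2+\Theta_0(\overline\Omega)$. We always assume

$$f\in C^2([0,\infty)),\qquad f(0)=0,\qquad f'\text{ and }f''\text{ are bounded}.\tag{A}$$

We use the solution concept of [9, Definition 1.1], allowing $\Theta_0$ to be a measure. A *weak solution* on $(0,T)$ is a pair
$$u\in C([0,T];L^1)\cap L^1(0,T;W^{1,1}_0),\qquad 0\le\Theta\in L^1(0,T;W^{1,1})$$
such that $v$, $f(\Theta)_x$, $f(\Theta)_xv$ and $f(\Theta)v$ lie in $L^1(\Omega\times(0,T))$, and

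$$\iint u\varphi_{tt}-\int u_1\varphi(0)+\int u_0\varphi_t(0)=-\iint u_x\varphi_x-\iint f(\Theta)_x\varphi,\tag{2}$$

$$-\iint\Theta\varphi_t-\int\varphi(0)\,d\Theta_0=-\iint\Theta_x\varphi_x+\iint f(\Theta)_xv\varphi+\iint f(\Theta)v\varphi_x.\tag{3}$$

The test functions range over $C_c^\infty(\Omega\times[0,T))$ in (2) and over $C_c^\infty(\overline\Omega\times[0,T))$ in (3).

### Previous results

For positive temperatures and data in $H^2\times H^1\times H^1$, Bies and Cieślak [1] proved global existence and uniqueness for linear $f$. At the same regularity, Bies and Fuest [2] recently treated superlinear $f$ and temperature-dependent conductivity. We do not consider those two extensions.

For rough data, the best results we know are Winkler's.

* If $f\in C^1$, $f(0)=0$ and $0<f'\le C$, then finite-energy data with $0\ne\Theta_0\in L^1$ admit at least one global weak solution ([8]; see [10, Theorem A]).
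* If (A) holds, $f'>0$ and $\Theta_0\in L^2$, there is exactly one global weak solution *with the additional regularity*
$$(u,u_t,\Theta)\in C([0,\infty);H^1_0\times L^2\times L^2),\qquad \Theta\in L^2_{\rm loc}([0,\infty);H^1).\tag{4}$$
It depends continuously on the data [9, Theorem 1.2 and Proposition 1.3].

Uniqueness for $\Theta_0\in L^1$ is stated as open in [9].

### New results

For $1\le p\le2$, we say that $f$ satisfies $(A_p)$ if (A) holds and
$$\int_0^R|f''(\xi)|^2\,d\xi\le CR^{p-1}\qquad\text{for all }R\ge1.$$

**Theorem 1 (unconditional well-posedness).** *Let $1\le p\le2$ and assume $(A_p)$. Let $u_0\in H^1_0$, $u_1\in L^2$ and $0\le\Theta_0\in L^p$. If $p=1$, $\Theta_0$ may be any finite nonnegative measure on $\overline\Omega$.*

1. *Problem (1) has a global weak solution. For each $T>0$, it is the only weak solution on $(0,T)$.*
2. *The solution conserves energy. With $\psi=\Theta-S(\cdot)\Theta_0$, the triple $(u,u_t,\psi)$ lies in $C([0,T];H^1_0\times L^2\times L^p)$. If $p>1$, then also $\psi\in C([0,T];L^2)\cap L^2(0,T;H^1)$.*
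3. *The triple depends continuously, in these spaces, on the data in $H^1_0\times L^2\times L^p$. For $p=1$, weak-$*$ convergence of the initial temperatures suffices.*

**Theorem 2 (sharpness).** *Let $1<p\le2$. There are a function $f\in C^\infty([0,\infty))$ satisfying $(A_p)$ and $f'>0$, and data*
$$u_0\in H^1_0,\qquad u_1\in L^2,\qquad 1\le\Theta_0\in\bigcap_{1\le\tilde p<p}L^{\tilde p},$$
*for which (1) has two global weak solutions that differ on every interval $(0,T)$. Both conserve energy and are continuous in time with values in $H^1_0\times L^2\times L^{\tilde p}$ for every $\tilde p<p$.*

These theorems go beyond [9] in three ways.

* Condition $(A_2)$ is just (A). The case $p=2$ of Theorem 1 therefore contains the results of [9], and removes both the assumption $f'>0$ and the restriction (4) on the uniqueness class.
* Condition $(A_1)$ holds for $f(\Theta)=\Theta$. It also holds for every $f$ satisfying (A) that is eventually convex or concave, since then $f''\in L^1\cap L^\infty$. For all these laws, (1) is well-posed for arbitrary finite-energy data.
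* Under the hypotheses on $f$ in [9], the space $L^2$ cannot be replaced by any $L^{\tilde p}$ with $\tilde p<2$.

Thus the question in [9] has a positive answer for the physical model and a negative answer in general.

The uniqueness proof borrows three known devices: test functions of Boccardo–Gallouët type [3], maximal-function bounds for difference quotients as in [5], and the idea of Nagumo's uniqueness criterion for ODEs. The counterexample is a cascade from infinitely small scales, a principle used for Navier–Stokes models in [4, 7]. The switching mechanism that drives it is specific to (1).

## 2. Linear estimates

Let $\mathcal G(t,x,y)$ be the Neumann heat kernel and let $\mathcal N_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. The method of images gives $\mathcal G(t,x,y)\ge\mathcal N_t(x-y)$. It also shows that, for $t\le T$ and $1\le a\le b\le\infty$, the kernel $\mathcal G$ defines an operator $L^a\to L^b$ of norm at most $Ct^{-(1/a-1/b)/2}$. The kernels $\mathcal G_x$ and $\mathcal G_y$ obey the same bound with an extra factor $t^{-1/2}$. For $a=1$, measures are allowed.

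Define
$$\mathcal D[h,g](x,t)=\int_0^t\!\!\int_\Omega\big(\mathcal G(t-s,x,y)h(y,s)+\mathcal G_y(t-s,x,y)g(y,s)\big)\,dy\,ds$$
and $\mathcal B(z,v)=\mathcal D[z_xv,zv]$. Expansion in Neumann eigenfunctions shows that (3) is equivalent to
$$\Theta=S(\cdot)\Theta_0+\psi,\qquad\psi=\mathcal B(f(\Theta),v).\tag{5}$$

For $-\frac14\le\theta<\frac12$, put $1/r=\frac12-\theta$ and $1/q=\frac34-\theta$. On a time interval $I$, define
$$\|z\|_{X_\theta(I)}=\|z\|_{L^r(I;L^\infty)}+\|z_x\|_{L^q(I;L^2)},\qquad
\|(h,g)\|_{Y_\theta(I)}=\|h\|_{L^q(I;L^1)}+\|g\|_{L^r(I;L^2)}.$$
We repeatedly use $\|f(\Theta)\|_{X_\theta}\le C\|\Theta\|_{X_\theta}$ and the Hölder inequalities
$$\|z\|_{X_{\theta'}(I)}\le|I|^{\theta-\theta'}\|z\|_{X_\theta(I)}\quad(\theta'\le\theta),\qquad
\|(z_xv,zv)\|_{Y_\theta}\le\|z\|_{X_\theta}\|v\|_{L^\infty L^2}.$$
Finally, set $\theta_p=\frac12(1-\frac1p)$.

**Lemma 3.** *Let $0<t\le T$, and take all space-time norms over $(0,t)$. The following hold with constants independent of $t$.*

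*(a) If $1\le p\le2$ and $\theta<\theta_p$, then $\|S(\cdot)\Theta_0\|_{X_\theta}\le C\|\Theta_0\|_p$.*

*(b) If $0<\theta<\frac12$, then $\|\mathcal D[h,g]\|_{X_\theta}\le C\|(h,g)\|_{Y_{\theta-1/4}}$. If $-\frac14<\theta<0$, then $\|\mathcal D[h,g]\|_{X_\theta}\le C(\|h\|_{L^1L^1}+\|g\|_{L^qL^2})$.*

*(c) We have*
$$\begin{aligned}
\|\mathcal D[h,g](t)\|_1&\le \|h\|_{L^1L^1}+C\|g\|_{L^3L^1},\\
\|\mathcal D[h,g](t)\|_2&\le Ct^{\theta}\|(h,g)\|_{Y_\theta}&&(\theta>0),\\
\|\mathcal D[h,g](t)\|_\infty&\le Ct^{\theta-1/4}\|(h,g)\|_{Y_\theta}&&(\theta>\tfrac14).
\end{aligned}$$
*When the right side is finite, $\mathcal D[h,g]$ is continuous in time with values in $L^1$, $L^2$ or $C(\overline\Omega)$, respectively.*

*Proof.* Part (a) follows from
$$\|S(t)\Theta_0\|_\infty\le Ct^{-\frac1{2p}}\|\Theta_0\|_p,\qquad\|\partial_xS(t)\Theta_0\|_2\le Ct^{-\frac14-\frac1{2p}}\|\Theta_0\|_p.\tag{6}$$

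For (b), write $*$ for convolution in time. The kernel bounds give
$$\|\mathcal D[h,g]\|_\infty\le Ct^{-1/2}*\|h\|_1+Ct^{-3/4}*\|g\|_2,\qquad\|\partial_x\mathcal D[h,0]\|_2\le Ct^{-3/4}*\|h\|_1.\tag{7}$$
Apply the Hardy–Littlewood–Sobolev inequality, or Young's inequality for the $h$-terms when $\theta<0$. The remaining term is
$$\partial_x\mathcal D[0,g]=\int_0^tAe^{-(t-s)A}g(s)\,ds,$$
where $A=-\partial_{xx}$ with Dirichlet conditions. This operator is bounded on $L^q(0,T;L^2)$ for $1<q<\infty$, by maximal regularity in Hilbert spaces [6].

The estimates in (c) follow from the kernel bounds and Hölder's inequality in time. Continuity follows by approximating $(h,g)$ by smooth functions. ∎

## 3. Regularity of arbitrary weak solutions

Sections 3 and 4 use only (A).

**Lemma 4.** *Every weak solution conserves energy.*

*Proof.* Put $F=-f(\Theta)_x$. By definition, $F$ and $Fv$ are integrable. Extend $u$ and $F$ oddly to a circle $\mathbb T$ of length $2|\Omega|$.

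Since $u_x$ is integrable, a cutoff at the boundary shows that (2) may be tested with Dirichlet eigenfunctions times functions of $t$. Hence $u$ has the same Fourier coefficients as the d'Alembert–Duhamel solution and coincides with it. Thus $w_\pm=u_t\mp u_x$ satisfy
$$w_\pm(x\pm t,t)=w_\pm(x,0)+\int_0^tF(x\pm s,s)\,ds.$$

Define $\beta_n$ by $\beta_n(0)=0$ and $\beta_n'(s)=\max\{-n,\min\{s,n\}\}$. The chain rule along almost every characteristic gives
$$\Big[\int_{\mathbb T}\beta_n(w_+)+\beta_n(w_-)\Big]_0^t=\int_0^t\!\!\int_{\mathbb T}F\,\big(\beta_n'(w_+)+\beta_n'(w_-)\big).$$
As $\beta_n'$ is odd and $1$-Lipschitz,
$$|\beta_n'(w_+)+\beta_n'(w_-)|\le|w_++w_-|=2|v|.$$
Monotone convergence on the left and dominated convergence on the right yield
$$\Big[\tfrac12\|u_t\|_2^2+\tfrac12\|u_x\|_2^2\Big]_0^t=\int_0^t\!\!\int_\Omega Fv.$$

Testing (3) with functions of $t$ gives $\int_\Omega\Theta(t)=\Theta_0(\overline\Omega)-\int_0^t\int_\Omega Fv$ for almost every $t$. Adding the two identities proves the claim for almost every $t$. The continuity proved next extends it to all $t>0$. ∎

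In particular, a solution of energy at most $E$ satisfies $\|v(t)\|_2^2\le2E$ and $\|\Theta(t)\|_1\le E$.

**Lemma 5.** *For weak solutions on $(0,T)$ with energy at most $E$, the following hold with uniform bounds.*

*(i) $\Theta\in X_\theta$ for $\theta<0$, and $\psi\in X_\theta$ for $\theta<\frac14$. Moreover $(u,v,\psi)\in C([0,T];H^1_0\times L^2\times L^1)$ and $\psi(0)=0$.*

*(ii) If $\Theta_0$ ranges over a bounded subset of $L^p$, $1<p\le2$, then $\Theta\in X_\theta$ and $\psi\in X_{\theta+1/4}$ for $\theta<\theta_p$. Moreover $\psi\in C([0,T];L^2)\cap L^2(0,T;H^1)$.*

*(iii) For each $\tau>0$, $\Theta\in L^2(\tau,T;H^1)\cap C(\overline\Omega\times[\tau,T])$ and $\Theta_t\in L^2(\tau,T;(H^1)^*)$.*

*Proof.* Put $h=f(\Theta)_xv\in L^1L^1$ and $g=f(\Theta)v$. Since $\Theta\in L^1W^{1,1}\subset L^1L^\infty$, we have $g\in L^1L^2$. By (5)–(7) and Young's inequality, $\Theta\in L^qL^\infty$ for all $q<\frac43$. Hence $g\in L^qL^2$ for these $q$, and Lemma 3(b) gives $\Theta\in X_\theta$ for all $\theta<0$.

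It follows that $f(\Theta)_x\in L^1L^2$, so $(u,v)$ is continuous in $H^1_0\times L^2$. Also $\|g\|_1\le C\|\Theta\|_2\le C\|\Theta\|_\infty^{1/2}\in L^3(0,T)$. By Lemma 3(c), $\psi$ is continuous in $L^1$ and $\psi(0)=0$.

To make the bounds uniform, fix $-\frac14<\theta<0$. Then
$$\|\Theta\|_{X_\theta(0,t)}\le CE+t^{1/4}\|\psi\|_{X_{\theta+1/4}(0,t)}\le CE+Ct^{1/4}\sqrt E\,\|\Theta\|_{X_\theta(0,t)}.$$
The last term is finite and can be absorbed for $t\le t_*(E,\theta)$. Restarting (5) finitely many times bounds $\Theta$ in $X_\theta(0,T)$. Lemma 3(b) then bounds $\psi$, which proves (i).

For (ii), part (i) and Lemma 3(a) bound $\Theta$ in $X_\theta$ for $\theta<\theta_p\le\frac14$. Now apply Lemma 3(b),(c).

For (iii), use (i) to choose $t_0<\tau$ with $\|\Theta(t_0)\|_{H^1}\le C_\tau$, and restart (5) at $t_0$. The free term is bounded in $H^1$, hence in every $X_\theta$. Two applications of Lemma 3(b) bound $\Theta$ in $X_\theta(t_0,T)$ for all $\theta<\frac12$. The claims follow from Lemma 3(c) and (3). ∎

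## 4. Compactness and existence

Consider two weak solutions of energy at most $E$. Put $d=\Theta-\hat\Theta$ and $z=f(\Theta)-f(\hat\Theta)$. Let $\varepsilon$ be the distance between their mechanical data in $H^1_0\times L^2$. We have
$$\psi-\hat\psi=\mathcal B(z,v)+\mathcal B(f(\hat\Theta),v-\hat v).\tag{8}$$
The energy estimate for the linear wave equation and Lemmas 3(b) and 5(i) give
$$\sup_{[0,t]}\|(u-\hat u,v-\hat v)\|_{H^1_0\times L^2}+\|\psi-\hat\psi\|_{X_{1/8}(0,t)}\le C\big(\varepsilon+\|z\|_{X_{-1/8}(0,t)}\big).\tag{9}$$
Moreover, pointwise,
$$|z|\le C|d|,\qquad|z_x|\le C|d_x|+|f'(\Theta)-f'(\hat\Theta)|\,|\Theta_x|.\tag{10}$$

**Proposition 6.** *Let $(u^n,\Theta^n)$ be weak solutions on $(0,T)$. Suppose that their mechanical data converge in $H^1_0\times L^2$ and that $\Theta^n_0$ converges weakly-$*$. Then a subsequence converges to a weak solution with the limiting data, in the sense that*
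$$\Theta^n\to\Theta\ \text{ in }X_{-1/8},\qquad(u^n,v^n,\psi^n)\to(u,v,\psi)\ \text{ in }C([0,T];H^1_0\times L^2\times L^1).$$
*If $(\Theta_0^n)$ is bounded in $L^p$ for some $p>1$, then also $\psi^n\to\psi$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$.*

*Proof.* By Lemma 5(iii) and the Aubin–Lions lemma, a subsequence of $(\Theta^n)$ is Cauchy in $L^2(\tau,T;C(\overline\Omega))$ for every $\tau>0$. Since $f'$ is bounded and Lipschitz, as $n,m\to\infty$ we get
$$\|(f'(\Theta^n)-f'(\Theta^m))\Theta^n_x\|_{L^{8/7}L^2}\le\|f'(\Theta^n)-f'(\Theta^m)\|_{L^{16}L^\infty}\|\Theta^n\|_{X_{-1/16}}\to0.$$
By (6) and dominated convergence, $S(\cdot)\Theta^n_0$ converges in $X_{-1/8}$. Thus (9) and (10) imply, uniformly in $t\le T$,
$$\|\psi^n-\psi^m\|_{X_{1/8}(0,t)}\le C\|\psi^n-\psi^m\|_{X_{-1/8}(0,t)}+o(1).$$

Divide $(0,T)$ into intervals of length $\delta$ with $C\delta^{1/4}\le\frac12$. Absorbing the contribution of one interval at a time shows that $(\psi^n)$ is Cauchy in $X_{1/8}(0,T)$. Hence $\Theta^n$ and $f(\Theta^n)$ converge in $X_{-1/8}\subset L^1H^1$. By (9), $(u^n,v^n)$ converges in $C([0,T];H^1_0\times L^2)$. These convergences allow passage to the limit in (2) and (3).

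Convergence of $\psi^n$ in $C([0,T];L^1)$ follows from (8), Lemma 3(c) and $\|z\|_2\le C\|z\|_\infty^{1/2}$. Under the $L^p$ bound, Lemma 5(ii) and interpolation show that $f(\Theta^n)$ converges in $X_\theta$ for some $\theta>0$. The last assertion then follows from (8) and Lemma 3(b),(c). ∎

**Proposition 7.** *All finite-energy data admit a global weak solution.*

*Proof.* Extend $f$ to $\mathbb R$ with $f',f''$ bounded. First let $\Theta_0\in L^2$. Then $S(\cdot)\Theta_0\in L^\infty L^2\cap L^2H^1\subset X_{1/4}$.

For $\Theta$ in the ball of radius $\delta\le1$ in $X_{1/4}(0,\tau)$, $\tau\le1$, solve the wave equation with force $-f(\Theta)_x$. Set $\mathcal F(\Theta)=S(\cdot)\Theta_0+\mathcal B(f(\Theta),u_t)$. By (8), (10) and Lemma 3(b),
$$\|\mathcal F(\Theta)-\mathcal F(\hat\Theta)\|_{X_{1/4}}\le C\|z\|_{X_0}\le C\|d\|_{X_0}+C\|d\|_{L^4L^\infty}\|\Theta_x\|_{L^2L^2}\le C(\tau^{1/4}+\delta)\|d\|_{X_{1/4}}.$$
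Also $\|\mathcal F(0)\|_{X_{1/4}(0,\tau)}\to0$ as $\tau\to0$. Choosing first $\delta$ and then $\tau$ small gives a fixed point.

It satisfies $\Theta\in L^2H^1$ and $\Theta_t\in L^2(H^1)^*$, so we may test with the negative part $\Theta_-$:
$$\tfrac12\tfrac d{dt}\|\Theta_-\|_2^2+\|\partial_x\Theta_-\|_2^2\le C\|\Theta_-\|_\infty\|\partial_x\Theta_-\|_2\le\|\partial_x\Theta_-\|_2^2+C\|\Theta_-\|_2^2.$$
Hence $\Theta\ge0$, and we have a local weak solution.

Suppose it is defined on $[0,T_*)$ with $T_*<\infty$. Lemma 5(ii) gives $\Theta\in X_{1/8}(0,T_*)$. By Lemma 3(c) and the wave estimate, $(u,v,\Theta)$ has a limit in $H^1_0\times L^2\times L^2$ at $T_*$, so the solution can be continued. It is therefore global.

For a general $\Theta_0$, apply Proposition 6 and a diagonal argument to the initial temperatures $S(1/n)\Theta_0$. ∎

## 5. Uniqueness

Assume the hypotheses of Theorem 1. Define the bounded Borel function
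$$\gamma(\xi)=\sup_{\eta\ge0,\ \eta\ne\xi}\frac{|f'(\xi)-f'(\eta)|}{|\xi-\eta|}.$$
Let $\mathsf M$ be the uncentred Hardy–Littlewood maximal operator. For $\xi\le R$, distinguishing $\eta\le2R$ from $\eta>2R$ gives $\gamma(\xi)\le\mathsf M(f''1_{[0,2R]})(\xi)+C/R$. Since $\mathsf M$ is bounded on $L^2$,
$$\int_0^R\gamma^2\le CR^{p-1}\qquad(R\ge1).\tag{11}$$

**Lemma 8.** *Every weak solution satisfies*
$$\omega(t):=\|\gamma(\Theta)\Theta_x\|_{L^2(\Omega\times(t/2,t))}\to0\qquad\text{as }t\to0.$$

*Proof.* Let $\Gamma''=\gamma^2$ and $\Gamma(0)=\Gamma'(0)=0$. Then $\Gamma'$ is Lipschitz, and $0\le\Gamma'(\xi)\le C(1+\xi)^{p-1}$ by (11). Lemma 5(iii) permits testing with $\Gamma'(\Theta)$ on $(t/2,t)$. After Young's inequality, this gives
$$\tfrac12\omega(t)^2\le\int_\Omega\Gamma(\Theta(t/2))-\int_\Omega\Gamma(\Theta(t))+C\int_{t/2}^t(1+\|\Theta\|_\infty)^{p-1}\|\Theta_x\|_2+C\int_{t/2}^t\!\int_\Omega\Theta^2v^2.\tag{12}$$

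The third term tends to zero because its integrand lies in $L^1(0,T)$. Indeed, $\Theta\in X_\theta$ for all $\theta<\theta_p$, and
$$(p-1)(\tfrac12-\theta_p)+(\tfrac34-\theta_p)=\tfrac34<1.$$

If $p>1$, then $\Theta\in C([0,T];L^p)\cap L^2L^\infty$ by Lemma 5(ii). So the difference of the first two terms tends to zero, as does the last term.

Let $p=1$. Then $\Gamma$ is convex and Lipschitz. By Jensen's inequality, $\int\Gamma(S(t)\Theta_0)$ is nonincreasing in $t$. It is also bounded, so it has a finite limit as $t\to0$. Since $\|\psi(t)\|_1\to0$, the integral $\int\Gamma(\Theta(t))$ has the same limit. The difference in (12) therefore tends to zero.

For the last term, fix $\epsilon>0$ and choose $w\in L^\infty(\Omega)$ with $\|u_1-w\|_2<\epsilon$. Then $\|v(s)-w\|_2<\epsilon$ for small $s$, and
$$\begin{aligned}
\int_\Omega\Theta^2v^2&\le C\|\psi\|_\infty^2+C\epsilon^2\|S(s)\Theta_0\|_\infty^2+C\|w\|_\infty^2\|S(s)\Theta_0\|_2^2\\
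&\le C\|\psi\|_\infty^2+C\epsilon^2s^{-1}+C_\epsilon s^{-1/2}.
\end{aligned}$$
As $\psi\in L^2L^\infty$, the upper limit of the last term in (12) is at most $C\epsilon^2$. Let $\epsilon\to0$. ∎

**Proof of Theorem 1.** Take two weak solutions with the same data, so that $d=\psi-\hat\psi$. Put $N(t)=\|d\|_{X_{1/8}(0,t)}$. Lemma 5(i) gives $d\in X_{3/16}$, and hence $N(t)\le Ct^{1/16}$. By (9) and (10),
$$N(t)\le C\|d\|_{X_{-1/8}(0,t)}+C\|\gamma(\Theta)\Theta_x\,d\|_{L^{8/7}(0,t;L^2)}.\tag{13}$$
Split $(0,t)$ dyadically and apply Hölder's inequality with $\frac78=\frac12+\frac38$:
$$N(t)\le Ct^{1/4}N(t)+C\sum_{j\ge0}\omega(2^{-j}t)N(2^{-j}t).$$
The finite quantity $N_*(\tau)=\sup_{t\le\tau}t^{-1/16}N(t)$ therefore satisfies
$$N_*(\tau)\le C\Big(\tau^{1/4}+\sup_{t\le\tau}\omega(t)\Big)N_*(\tau).$$
By Lemma 8, $N_*(\tau)=0$ for small $\tau$.

Let $t_1>0$ be the largest time with $N(t_1)=0$. If $t_1<T$, then (13) gives
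$$N(t)\le C\big((t-t_1)^{1/4}+\|\Theta_x\|_{L^2(t_1,t;L^2)}\big)N(t)\qquad(t>t_1).$$
By Lemma 5(iii), this forces $N(t)=0$ for some $t>t_1$, a contradiction. So $\Theta=\hat\Theta$, and then $u=\hat u$ by (9).

Existence is Proposition 7. Part 2 follows from Lemmas 4 and 5. Part 3 follows from Proposition 6 and uniqueness. ∎

## 6. Non-uniqueness: proof of Theorem 2

The idea is to use the heat source $f'(\Theta)\Theta_xv$ as a switch. At each scale, the temperature contains a steep ramp, $f'$ contains a comb of plateaus, and $v$ contains a matching comb that narrowly misses those plateaus. A small rise in temperature aligns the combs. The heat they release then aligns the combs at the next larger scale. We construct one solution in which all small switches are triggered and one in which none is.

Translate so that $0\in\Omega$. Indices satisfy $k\ge k_0$, where $k_0$ is sufficiently large. Unless stated otherwise, constants depend only on $p$ and $\Omega$, and $o(1)$ refers to $k_0\to\infty$. Set
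$$\begin{gathered}
r_k=e^{-pk^3},\qquad\ell_k=k^2r_k,\qquad\rho_k=e^{-2k^3},\qquad H_k=e^{k^3+28k^2},\\
K_k=H_k/\ell_k,\qquad M_k=H_k\ell_k,\qquad a_k=e^{-k^3-21k^2},\qquad B_k=e^{8k^2},\qquad Q_k=e^{40k^2}.
\end{gathered}$$
We will use
$$\rho_k\le r_k,\qquad a_kH_k=e^{7k^2},\qquad\frac{r_{k-1}}{r_k}\le e^{6k^2},\qquad\frac{M_k}{M_{k-1}}=e^{-3(p-1)k^2+O(k)}.\tag{14}$$

### Step 1. The initial temperature

Let
$$\Delta_k(x)=H_k\big(1-|x/\ell_k-\tfrac14|\big)_+.$$
This tent has mass $M_k$, and it has slope $K_k$ on $[-3\ell_k/4,\ell_k/4]$. We cancel its moments so that it barely affects larger scales.

Fix a smooth probability density $\eta$ supported in $[1,2]$. For $k>k_0$, put
$$L_k=r_{k-1}e^{-(p-1)k^2},\qquad m_k=\lceil2k/(p-1)\rceil,\qquad\eta_k=L_k^{-1}\eta(\cdot/L_k),$$
$$Z_k=(\delta_0-\eta_k)^{*m_k}*\Delta_k=:\Delta_k+R_k.$$
Put $Z_{k_0}=\Delta_{k_0}$. For $k>k_0$, the function $Z_k$ annihilates polynomials of degree less than $m_k$, and $\|Z_k\|_{L^1(\mathbb R)}\le2^{m_k}M_k$. The binomial expansion and (14) give
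$$\operatorname{supp}R_k\subset[L_k/2,3m_kL_k]\subset[2\ell_k,r_{k-1}/4],\qquad|R_k'|\le C2^{m_k}M_kL_k^{-2}\le K_{k-1}/2.$$
In particular, $\Delta_k$ and $R_k$ have disjoint supports, and $|Z_k|\le H_k$.

Let $U_k=\Delta_k+R_{k+1}$. It equals $\Delta_k$ outside $[0,r_k]$, and its slope on $[-3\ell_k/4,\ell_k/4]$ lies in $[K_k/2,2K_k]$. Thus $0\le U_k\le H_k$. Define on $\mathbb R$
$$\Theta_0=1+\sum_kU_k=1+\sum_kZ_k,\qquad\Phi(\cdot,t)=\mathcal N_t*\Theta_0.$$
Since $\sum_kH_k\ell_k^{1/\tilde p}<\infty$ for $\tilde p<p$, we have $1\le\Theta_0\in L^{\tilde p}(\Omega)$. The function $\Theta_0-1$ is compactly supported in $\Omega$ and is Lipschitz away from $0$.

On $[-3r_k,-r_k]$, the function $\Theta_0=1+\sum_{j\le k}\Delta_j$ is affine. Its slope there lies in $[K_k,2K_k]$, and its values are $(\frac34+o(1))H_k$. Put
$$I_k=[-r_k-\rho_k,-r_k],\qquad\kappa_k(t)=\sum_{j\le k}\frac{M_j}{\ell_j^2+t}.$$

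**Lemma 9.**

*(i) $\Phi_x\ge0$ for $x\le0$. If $-3r_k\le x\le0$ and $t\le2r_k^2$, then $\Phi_x\ge K_k/4$ and $\Phi\ge H_k/2$.*

*(ii) $\Phi_x(x,t)\le C\kappa_k(t)$ for $x\le-r_k$.*

*(iii) For $y\in I_k$, we have $\Phi(y-t,t)\le\Theta_0(y)+1$ for all $t>0$, and $\Phi(y-t,t)\ge\Theta_0(y)-1$ for $t\le2r_k^2$.*

*Proof.* (i) For $x\le0<h$, we have $U_j(x+h)\ge U_j(x-h)$. This follows from monotonicity if $x+h\le\ell_j/4$, and from the symmetry of $\Delta_j$ otherwise. Hence
$$\partial_x(\mathcal N_t*U_j)(x)=\int_0^\infty|\mathcal N_t'(h)|\big(U_j(x+h)-U_j(x-h)\big)\,dh\ge0.$$
On $[-\ell_k/8,\ell_k/8]$ we have $U_k'\ge K_k/2$ and $U_k\ge5H_k/8$. Also $U_k'\ge-K_k$ everywhere. For the stated $x$ and $t$, this interval carries $1-o(1)$ of the Gaussian mass, which gives both lower bounds.

(ii) For $j\le k$, use $|\partial_x\mathcal N_t*U_j|\le C\min\{K_j,M_j/t\}$. For $j>k$, use $|\mathcal N_t'(h)|\le C/(h^2+t)$. By (14), the terms with $j>k$ total at most $CM_{k+1}/(r_k^2+t)\le CM_k/(\ell_k^2+t)$.

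(iii) Let $x\in[-3r_k,-r_k]$. First take $j>k$, so that $Z_j(x)=0$. On the complex disc $|w-x|\le|x|/2$ we have $\operatorname{Re}w^2\ge x^2/8$, and hence $|\mathcal N_t(w)|\le C/|x|$ for all $t$. Cauchy's estimate and the vanishing moments give
$$|\mathcal N_t*Z_j(x)|\le C\frac{2^{m_j}M_j}{r_{j-1}}\Big(\frac{6m_jL_j}{r_{j-1}}\Big)^{m_j}\le e^{-j^3+O(j^2)}.$$

Next take $j\le k$. Then
$$Z_j(x+h)+Z_j(x-h)\le2Z_j(x)\qquad\text{for all }h>0.$$
If both points lie in the support of $\Delta_j$, this is concavity. Otherwise $Z_j(x-h)=0$ and $Z_j(x+h)\le H_j\le2Z_j(x)$. Thus $\mathcal N_t*Z_j(x)\le Z_j(x)$. The displayed inequality is an equality for $h\le\ell_j/4$, so
$$|\mathcal N_t*Z_j(x)-Z_j(x)|\le CH_je^{-cj^4}\qquad\text{for }t\le2r_k^2.$$

Summing over $j$ gives $\Phi(x,t)\le\Theta_0(x)+o(1)$ for all $t$, and $|\Phi(x,t)-\Theta_0(x)|=o(1)$ for $t\le2r_k^2$. The upper bound in (iii) follows because $\Phi(y-t,t)\le\Phi(y,t)$ by (i). The lower bound follows because $|\Theta_0(y-t)-\Theta_0(y)|\le4K_kr_k^2=o(1)$ for $t\le2r_k^2$. ∎

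### Step 2. The nonlinearity and the mechanical data

Let $P_k\in[Q_k,2Q_k]$ and $\alpha_k\in[0,1]$ be parameters, to be chosen in Step 3. Put $\Lambda_k=P_k(\mathbb Z+\alpha_k)$.

Choose a smooth $\chi_k:\mathbb R\to[0,1]$ supported in $[4,B_k+1]$, equal to $1$ on $[5,B_k]$, and with $|\chi_k'|\le2$. Let $\phi_k$ be the sum of $\chi_k(\cdot-\lambda)$ over all $\lambda\in\Lambda_k$ within distance $Q_k$ of the interval $\Theta_0(I_k)$. The summands have disjoint supports in $[H_k/2,H_k]$. Their number is comparable to
$$K_k\rho_k/Q_k=k^{-2}e^{(p-1)k^3-12k^2},$$
which is large but at most $H_k^{p-1}$. Define
$$f(0)=0,\qquad f'(\xi)=e^{-\xi}+\sum_k\phi_k(\xi).$$
Then $f$ is smooth, $0<f'\le2$ and $|f''|\le3$. For $R\ge1$,
$$\int_0^R|f''|^2\le C+C\sum_{H_k\le2R}H_k^{p-1}\le CR^{p-1},$$
so $(A_p)$ holds. We also have
$$f(H_k)\le CH_kB_k/Q_k.\tag{15}$$

For $k\ge k_1:=k_0+3$, put $A_k=a_kQ_k/\rho_k$ and
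$$\Sigma_k=\{y\in I_k:\Theta_0(y)\in\Lambda_k+[0,1]\},\qquad V_k=A_k1_{\Sigma_k}.$$
Define $V_k^*$ in the same way, with $[7,8]$ in place of $[0,1]$. Since $\Theta_0(I_k)$ contains many periods, $|\Sigma_k|=(1+o(1))\rho_k/P_k$. Therefore
$$a_k/4\le\|V_k\|_1\le2a_k,\qquad\|V_k\|_2^2\le2e^{-2k^2},\tag{16}$$
and the same bounds hold for $V_k^*$. The two sequences
$$V^{n,\rm off}=\sum_{k_1\le k\le n}V_k,\qquad V^{n,\rm on}=\sum_{k_1\le k<n}V_k+V_n^*$$
thus converge in $L^2$ to the same limit $V^\infty$.

Fix $\zeta\in C_c^\infty(\Omega\setminus\{0\})$ with integral $1$. To a profile $V$ we associate the compactly supported data
$$u_1=V-\zeta\int V,\qquad u_0(x)=\int_{-\infty}^xu_1.\tag{17}$$
For a short time independent of $n$, the free wave with these data is $u_0(x+t)$.

### Step 3. Choice of the parameters

As a ramp decays, its temperature sweeps through the plateaus of $f'$. We choose the lattices so that this releases little heat. Define
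$$\mu(\xi)=\sup_{|\xi'-\xi|\le1}f'(\xi')\quad(\xi\ge1),\qquad\pi_k(s)=\frac1{a_k}\int\mu(\Phi(y-s,s))V_k(y)\,dy.$$
By (16), $0\le\pi_k\le4$. For $\sigma\ge0$, put $[\sigma]=\big(\int_0^1s\,\sigma(s)^4\,ds\big)^{1/4}$. Hölder's inequality and direct integration give
$$\int_0^t\frac{\sigma(s)}{\sqrt{t-s}}\,ds\le C[\sigma]\quad(t\le1),\qquad\Big[\frac{M_j}{\ell_j^2+s}\Big]\le CH_j,\qquad[\kappa_k]\le CH_k.\tag{18}$$

**Lemma 10.** *The parameters can be chosen so that $\sum_{k\ge k_1}a_k[\kappa_k\pi_k]=o(1)$.*

*Proof.* Choose all $P_k$ and $\alpha_k$ independently and uniformly. Note that $\Theta_0$ and $\Phi$ do not depend on them. Fix $k$ and put $i=k-3$.

For late times, (14) and (18) give
$$a_k[\kappa_k\pi_k1_{s>r_i^2}]\le Ca_k\Big(\sum_{j\le i}H_j+\sum_{j>i}\frac{M_j}{r_i}\Big)\le Ca_kH_i=e^{-2k^2+O(k)}.\tag{19}$$

Now fix $s\le r_i^2$ and $y\in I_k$, and put $\xi=\Phi(y-s,s)$. Lemma 9(i) gives $\xi\ge H_i/2$. There is at most one $j$ with $\xi\in[H_j/2-1,H_j+1]$, and it satisfies $j\ge i$. Let $\mathcal E$ be the event that $\xi\in\Lambda_j+[3,B_j+2]$, with $\mathcal E=\emptyset$ if there is no such $j$. Then
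$$\mu(\xi)\le e^{1-H_i/2}+1_{\mathcal E}.$$
Conditionally on $P_k$, the event $y\in\Sigma_k$ has probability $1/P_k\le1/Q_k$. We claim that
$$\mathbb P(\mathcal E\cap\{y\in\Sigma_k\})\le\frac3{Q_k}\cdot\frac{B_i}{Q_i}.\tag{20}$$

If $j\ne k$, this follows from independence and $\mathbb P(\mathcal E)\le B_j/Q_j$.

If $j=k$, put $b=\Theta_0(y)-\xi+2$. By Lemma 9(iii), $b\ge1$. If both events occur, subtracting the two lattice points shows that $\nu P_k\in[b,b+B_k]$ for some integer $\nu\ge1$. This forces $b\ge Q_k-B_k\ge B_k$, and so $b/(2Q_k)\le\nu\le2b/Q_k$. The reciprocals of these integers sum to at most $3$. Each $\nu$ confines $P_k$ to an interval of length $B_k/\nu$, so the admissible values of $P_k$ have probability at most $3B_k/Q_k$. Conditioning on $P_k$ proves (20).

Integrating over $y\in I_k$ gives $\mathbb E\,\pi_k(s)\le CB_i/Q_i=Ce^{-32i^2}$. As $\pi_k\le4$, the same bound holds for $\mathbb E\,\pi_k(s)^4$. By Jensen's inequality,
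$$\mathbb E\,a_k[\kappa_k\pi_k1_{s\le r_i^2}]\le Ca_kH_ke^{-8i^2}=e^{-k^2+O(k)}.$$
Add (19) and sum over $k$. The expectation of the sum is $o(1)$, so some choice of parameters has the required property. ∎

Fix such a choice. This fixes $f$ and all the data.

### Step 4. Reduction to a nonnegative source

Let $V$ be $V^{n,\rm off}$ or $V^{n,\rm on}$. By Proposition 7, there is a global weak solution with data (17) and $\Theta_0$. Put
$$\Psi=\Theta-\Phi,\qquad W(x,t)=V(x+t)=\sum_{k=k_1}^nW_k(x,t),$$
where $W_k$ is the translate of the $k$th summand of $V$.

**Lemma 11.** *There is $T_1\in(0,1]$, independent of $n$, such that*
$$\big|\Psi-\mathcal D[f'(\Theta)\Phi_xW,0]\big|\le\tfrac12\qquad\text{on }\Omega\times(0,T_1].\tag{21}$$
*For each fixed $n$, the function $t\mapsto\|\Psi(t)\|_\infty$ is continuous and tends to $0$ as $t\to0$.*

*Proof.* For small $t$, we have $v=W+v^\flat+v^\sharp$. Here $v^\flat=-\zeta(x+t)\int V$, and $v^\sharp$ is the velocity generated by the force $-f(\Theta)_x$. By (5),
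$$\Psi=\mathcal D[f'(\Theta)\Phi_xW,\ f(\Phi)W]+\mathcal D[h,g]+(S(\cdot)\Theta_0-\Phi),\tag{22}$$
where
$$|h|\le2|\Psi_x||v|+2|\Phi_x||v^\flat+v^\sharp|,\qquad|g|\le2|\Psi||v|+2\Phi|v^\flat+v^\sharp|.$$

On the support of $W_k$, Lemma 9(iii) gives $\Phi\le H_k$. By (15), (16) and the bounds for $\mathcal G_y$,
$$|\mathcal D[0,f(\Phi)W_k]|\le Cf(H_k)\int_0^1\min\Big\{\frac{A_k}{\sqrt s},\frac{a_k}s\Big\}\,ds\le Ck^3a_kH_k\frac{B_k}{Q_k}=Ck^3e^{-25k^2}.$$
The sum over $k$ is at most $\frac14$.

In the rest of this proof, constants may depend on $k_0$ and $\zeta$, but not on $n$. By the method of images, $S(t)\Theta_0-\Phi(t)\to0$ in $C^1(\overline\Omega)$ as $t\to0$. Fix $1<\tilde p<p$ and $0<\theta<\theta_{\tilde p}$. Lemma 5(ii) bounds $\Psi$ in $X_{\theta+1/4}$ and gives
$$\|v^\sharp(t)\|_2\le\int_0^t\|f(\Theta)_x\|_2\le Ct^{1/4}.$$
Hence, by (6),
$$\|\Phi_xv^\sharp\|_1\le Ct^{-\frac1{2\tilde p}},\qquad\|\Phi v^\sharp\|_2\le Ct^{\frac14-\frac1{2\tilde p}}.$$
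For small $t$, the support of $v^\flat$ stays away from $0$, so $\Phi$ and $\Phi_x$ are bounded there. Together these estimates bound $(h,g)$ in $Y_{\theta+1/4}$. Lemma 3(c) gives $\|\mathcal D[h,g](t)\|_\infty\le Ct^\theta$. This proves (21) for small $T_1$.

For fixed $n$, the functions $\Phi_xW$ and $f(\Phi)W$ are bounded. So every term in (22) tends to zero uniformly as $t\to0$. Continuity for $t>0$ follows from Lemma 5(iii). ∎

By Lemma 9(i), the source $f'(\Theta)\Phi_xW$ is nonnegative.

### Step 5. The untriggered solutions

Let $V=V^{n,\rm off}$. Suppose that $|\Psi|\le1$ up to some time $t\le T_1$. Then $f'(\Theta)\le\mu(\Phi)$ up to that time. By Lemma 9(ii), (18) and Lemma 10,
$$0\le\mathcal D[f'(\Theta)\Phi_xW,0](\cdot,t)\le C\sum_ka_k\int_0^t\frac{\kappa_k(s)\pi_k(s)}{\sqrt{t-s}}\,ds\le\frac14.$$
Thus (21) improves the bound to $\|\Psi(t)\|_\infty\le\frac34$. By the continuity in Lemma 11,
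$$|\Theta-\Phi|\le1\qquad\text{on }\Omega\times(0,T_1].\tag{23}$$

### Step 6. The triggered solutions

Fix $k_2\ge k_1$ with $2r_{k_2}^2\le T_1$. Let $V=V^{n,\rm on}$ with $n>k_2$, and put
$$\Pi_k=[-3r_k,0]\times[r_k^2,2r_k^2].$$

We first show that
$$-\tfrac12\le\Psi\le B_k-9\qquad\text{on }\Pi_k,\quad k\ge k_2.\tag{24}$$
The lower bound follows from (21) and the sign of the source. For the upper bound, let $t\in[r_k^2,2r_k^2]$ and consider
$$\int_0^t\frac{M_j}{\ell_j^2+s}\,\frac{ds}{\sqrt{t-s}}.$$
By (18), this integral is at most $CH_j$. For $j>k$ it is also at most $Cj^3M_j/r_k$, and by (14) these latter bounds sum to at most $CH_k$. Lemma 9(ii), (16) and (21) now give
$$\Psi(\cdot,t)\le\tfrac12+C\sum_ia_iH_{\min\{i,k\}}\le Ce^{7k^2}\le B_k-9.$$

Call scale $k$ *triggered* if $f'(\Theta)\ge1$ wherever $W_k\ne0$ and $r_k^2\le t\le2r_k^2$. All these points lie in $\Pi_k$.

Scale $n$ is triggered. Indeed, if $V_n^*(y)\ne0$, then $\Theta_0(y)\in\lambda+[7,8]$ for one of the lattice points $\lambda$ used in $\phi_n$. Lemma 9(iii) and (24) give $\Theta(y-t,t)\in\lambda+[5,B_n]$, where $\phi_n=1$.

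Suppose scale $k>k_2$ is triggered. By Lemma 9(i) and (16), the source $f'(\Theta)\Phi_xW_k$ has integral at least $cK_ka_kr_k^2$ over $\Pi_k$. The heat kernel from points of $\Pi_k$ to points of $\Pi_{k-1}$ is at least $c/r_{k-1}$. Since the whole source is nonnegative, (21) and (14) yield
$$\Psi\ge c\,\frac{K_ka_kr_k^2}{r_{k-1}}-\frac12\ge ck^{-2}e^{k^2}-\frac12\ge6\qquad\text{on }\Pi_{k-1}.$$
If $y\in\Sigma_{k-1}$, then $\Theta_0(y)\in\lambda+[0,1]$ for a lattice point $\lambda$ used in $\phi_{k-1}$. The last estimate, Lemma 9(iii) and (24) give $\Theta(y-t,t)\in\lambda+[5,B_{k-1}]$ for $r_{k-1}^2\le t\le2r_{k-1}^2$. So scale $k-1$ is triggered.

Downward induction proves
$$\Theta-\Phi\ge6\qquad\text{on }\Pi_k,\quad k_2\le k<n.\tag{25}$$

### Step 7. Conclusion

Apply Proposition 6 and a diagonal argument in $T$ to each of the two sequences of solutions. Both limits are global weak solutions. They have the same initial temperature $\Theta_0$ and the same mechanical data, given by (17) with $V=V^\infty$.

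By (23), the first limit satisfies $|\Theta-\Phi|\le1$ on $\Omega\times(0,T_1]$. By (25), the second satisfies $\Theta-\Phi\ge6$ on $\Pi_k$ for every $k\ge k_2$. Since $r_k\to0$, they differ on every interval $(0,T)$. Energy conservation and the stated continuity follow from Lemmas 4 and 5. This proves Theorem 2. ∎
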